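\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator*{\E}{\mathbb{E}}
\newcommand{\bits}{\{0,1\}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\agr}{\mathrm{agr}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Win}{\mathrm{Win}}
\newcommand{\load}{\mathrm{load}}
\newcommand{\KL}[2]{D(#1\,\|\,#2)}
\newcommand{\X}{\mathcal{X}}

\title{Logarithmic Lower Bounds for Approximate Local List Decoding via Contracting Subcodes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
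\maketitle

\begin{abstract}
We prove a query lower bound for approximate locally list-decodable codes (aLLDCs) that places no restriction on the encoder.
Specifically, approximate local list decoding of a code $C\colon\bits^k\to\bits^n$ from any constant error rate above $1/4$ requires $q=\Omega(\log k/\log(2+n/k))$ queries, even with adaptive decoders and lists of size $2^{k^{0.99}}$.
Thus constant rate forces $q=\Omega(\log k)$, and constant $q$ forces $n=k^{1+\Omega(1/q)}$.
The threshold $1/4$ is sharp.
A bound of this form was previously known only for locally computable encoders (Dikstein, Hopkins, Impagliazzo, and Pitassi, 2026).

The proof shows that every code has a large weighted subcode on which random sampling contracts relative entropy, and that spread families of local tests are exponentially concentrated on such a subcode.
\end{abstract}

\section{Introduction}

In the early 2000s, Impagliazzo \cite{Imp02} and Trevisan \cite{Tre03} observed that hardness amplification is a problem in coding theory.
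A proof of Yao's XOR lemma is an algorithm that, given a little advice, recovers most bits of a message, each from a few symbols of a badly corrupted codeword.
Codes with such algorithms are called \emph{approximate locally list-decodable codes} (aLLDCs).
They relax locally list-decodable codes \cite{STV01} by letting the decoder be wrong on a small fraction of the message.

In more detail, $C\colon\bits^k\to\Sigma^n$ is a $(q,\theta,\delta,L)$-aLLDC if there is a random list of $L$ decoders, each mapping words $w\in\Sigma^n$ to $k$-bit strings, with two properties.
\begin{enumerate}
\item \emph{Locality:} each output bit of each decoder is computed with at most $q$ adaptive queries to $w$.
\item \emph{Approximate list decoding:} if $\dist(w,C(x))\le(1-\theta)(1-1/|\Sigma|)$, then with probability at least $1/2$, some decoder outputs a string that is $\delta$-close to $x$.
\end{enumerate}
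The parameter $\theta$ is the correlation between $w$ and the codeword. For binary codes, the error rate is $(1-\theta)/2$.

When errors are few, approximation changes the picture completely.
Exact local decoding cannot combine constant rate with a constant number of queries \cite{KT00}, but approximate local decoding can, at every error rate below $1/4$ \cite{ABNNR92,GK08}.
Above $1/4$, where lists are needed, the classical constant-query constructions blow up the length polynomially \cite{IJKW10}.
Dikstein, Hopkins, Impagliazzo, and Pitassi (DHIP) \cite{DHIP26} recently constructed constant-rate aLLDCs for this regime with $\mathrm{polylog}\,k$ queries.
They also showed that logarithmically many queries are necessary if the encoder is locally computable.
That bound does not cover codes in which a symbol may depend on the entire message, such as algebraic codes or codes that carry hash values.
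For general codes, to our knowledge, no lower bound growing with $k$ was known, and even constant rate with $O(1)$ queries had not been ruled out.

\subsection{Main result}

We rule this out, and prove a trade-off between rate and queries that holds for every code.
The rate of $C$ is $R=k/(n\log|\Sigma|)$.

\begin{thm}\label{thm:main}
For every $\eta\in(0,1/4]$ there is $c>0$ such that the following holds.
Let $C\colon\bits^k\to\Sigma^n$ be a $(q,\theta,\delta,L)$-aLLDC of rate $R$, and suppose that either
\[
\text{(a)}\quad\theta\le\tfrac12-\eta\ \text{ and }\ \delta\le\tfrac14-\eta,
\qquad\text{or}\qquad
\text{(b)}\quad\theta\le\tfrac{\eta^2}{2}\ \text{ and }\ \delta\le\tfrac12-\eta .
\]
Then
\[
\theta q+1\;\ge\;c\cdot\frac{\log\bigl(k/\log(2L/\theta)\bigr)}{\log\bigl((2+1/R)\log|\Sigma|\bigr)}\;.
\]
\end{thm}

The code need not be linear, injective, or efficiently encodable.
Case (b) says that at low correlation, even a small constant advantage over random guessing is expensive.
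For binary codes and constant $\theta$ and $\delta$, we get the following.

\begin{cor}\label{cor:binary}
Fix $0<\theta<1/2$ and $\delta<1/4$, and let $C\colon\bits^k\to\bits^n$ be a $(q,\theta,\delta,L)$-aLLDC with $L\le2^{k^{0.99}}$.
If $n=O(k)$, then $q=\Omega(\log k)$. If $q$ is constant, then $n=k^{1+\Omega(1/q)}$.
\end{cor}

The condition $\theta<1/2$ means that the error rate exceeds $1/4$.
So at constant rate, the query complexity jumps from $O(1)$ to $\Omega(\log k)$ exactly at $1/4$ (see Remark~\ref{rem:sharp}).
Together with the construction of DHIP, Corollary~\ref{cor:binary} shows that the query complexity above this threshold is $(\log k)^{\Theta(1)}$.

\paragraph{Hardness amplification.}
A \emph{black-box amplification} from $\delta$-hardness to $(1/2-\varepsilon)$-hardness maps each $f\colon\bits^\ell\to\bits$ to some $f'\colon\bits^{\ell+d}\to\bits$, and comes with a $q$-query reduction.
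Given any oracle that agrees with $f'$ on a $1/2+\varepsilon$ fraction of inputs, and a suitable advice string, the reduction computes $f$ on a $1-\delta$ fraction of inputs.

\begin{cor}\label{cor:amp}
Let $\delta\le1/5$, $2^{-\ell}\le\varepsilon\le1/5$, and $d\ge0$.
Every black-box amplification with at most $2^{\ell/2}$ bits of advice satisfies $\varepsilon q+1=\Omega(\ell/(d+1))$.
\end{cor}

In particular, a constant-query reduction must increase the input length by a constant factor greater than one, however $f'$ is computed from $f$.

\subsection{Contracting subcodes}\label{sec:intro-contract}

A decoder can exploit redundancy that links distant parts of a codeword.
Our main tool removes such links from an arbitrary code by changing the distribution of the message.
For a distribution $P$ on messages and a set $W$ of coordinates, let $P_W$ be the distribution of the symbols of $(C(x),x)$ in $W$ when $x\sim P$.

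\begin{definition}[Contracting subcode; see Definition~\ref{def:contract}]
A distribution $X$ on messages is \emph{$p$-contracting} if, for every distribution $P$,
\[
\E_W\KL{P_W}{X_W}\le\tfrac14\KL{P}{X},
\]
where $W$ contains each coordinate independently with probability $p$.
\end{definition}

That is, whatever one learns about a message drawn from $X$, at most a quarter of it is visible in a random sample of the symbols.
We view $X$ as a weighted subcode of $C$.
The uniform distribution can be far from contracting: if all symbols contain the same hash bit, then the sample reveals that bit in full.
However, a small loss of entropy always suffices to repair this.

\begin{lemma}[The Contracting Subcode Lemma; informal, see Lemma~\ref{lem:subcode}]
For every $p$, every code of rate $R$ has a $p$-contracting subcode with at least $(1-O(p+p/R))k$ bits of entropy.
\end{lemma}

The subcode depends only on the code, so it serves against all decoders at once.
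This matters because the advice selects the decoder after the received word is fixed.

\subsection{Related work}

\paragraph{Constructions.}
Direct product and XOR codes, and their derandomized versions \cite{IW97,IJKW10}, are aLLDCs of at least polynomial length.
Expander-based codes achieve constant rate in the unique decoding regime \cite{ABNNR92,GK08}.
DHIP \cite{DHIP26} use high-dimensional expanders to obtain, for every constant $\theta>0$, binary aLLDCs with constant rate, constant list size, and $\mathrm{polylog}\,k$ queries.

\paragraph{Lower bounds.}
The closest result is the bound $q=\Omega\bigl(\frac{\log k}{\theta\log(1/R)}\bigr)$ of DHIP \cite[Section~7]{DHIP26} for direct product codes, in which each symbol lists a subset of the message bits.
They also give a large-alphabet construction of polylogarithmic rate that meets this bound up to lower-order factors.
Theorem~\ref{thm:main} has the same form whenever $\log|\Sigma|\le(2+1/R)^{O(1)}$, and it applies to all codes.
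As in their work, the obstacle is that a local view cannot tell apart two messages that both correlate with the received word.

For arbitrary encoders, work on hardness amplification \cite{SV10,GSV18} gives $q=\Omega(\log(1/\delta)/\theta^2)$; see \cite{RSV21} for very small $\theta$.
This bound has a better dependence on $\theta$ than ours, but it is a constant when $\theta$ and $\delta$ are constants.
The lower bounds for exact and relaxed local decoding \cite{KT00,GL21,GGS25} corrupt the positions used by one chosen message bit, which does no harm to an approximate decoder.

\paragraph{Kernels and spreadness.}
We use two techniques from the study of relaxed locally decodable codes.
The first, due to Gur and Lachish \cite{GL21} (see also \cite{DGL23}), separates a kernel of heavily queried positions and takes a union bound over its contents.
The second is the \emph{good boundary} argument of Goldberg, Gur, and Saraogi \cite[Section~5.1]{GGS25}, which chooses the kernel so that the remaining queries are spread.
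Section~\ref{sec:kernel} proves the variant of their argument that we need.
The same authors use a capped Horvitz--Thompson estimator to treat adaptive decoders \cite{GGS26}. Our estimator in Section~\ref{sec:tests} is of the same family, with an $\ell_2$ constraint.

\paragraph{Contraction and concentration.}
Contraction is a strong data processing inequality \cite{AG76} for the erasure channel.
The link between such inequalities and extremizers of a difference of entropies is known \cite{AGKN13}, and it drives the proof of Lemma~\ref{lem:subcode}.
Other ways of trading entropy for independence include the pinning lemma \cite{Mon08,RT12} and Austin's decomposition into concentrated measures \cite{Aus18}.
We derive concentration by the transportation method of Marton \cite{Mar96}.

\subsection{Open problem}

We do not determine the exact query complexity at constant rate, which lies between $\Omega(\log k)$ and $\mathrm{polylog}\,k$.
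The dependence on the correlation is also open: for binary codes, can $\theta q$ be replaced by $\theta^2q$ in Theorem~\ref{thm:main}?

\section{Proof overview}

Consider case (a) of Theorem~\ref{thm:main} for a binary code of constant rate.
We draw two messages $x,y$ independently from a contracting subcode, and build $w$ one position at a time.
With probability $\rho$, slightly more than $2\theta$, a position is \emph{live}, and it copies $C(x)$ or $C(y)$ according to a fair coin.
Otherwise it is \emph{dead}, and it holds a random bit.
We show that each fixed decoder recovers $x$ with exponentially small probability, which allows a union bound over the list.
There are three steps.
\begin{itemize}
\item \textbf{Step 1: Symmetry.} On average, a decoder recovers only about $3/4$ of the bits of $x$.
\item \textbf{Step 2: From contraction to concentration.} If the live queries of the decoder are spread, then it is exponentially unlikely to beat this average.
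\item \textbf{Step 3: Finding and hiding a kernel.} The live queries of any decoder with $q\ll\log k$ become spread after a small kernel is removed. The kernel can be disguised as dead positions.
\end{itemize}

\subsection{Symmetry}

Fix the dead positions and their contents.
Exchanging $x$ with $y$ and flipping all the coins changes neither $w$ nor the distribution of the experiment.
So on a coordinate where $x$ and $y$ differ, the decoder is right half of the time.
The subcode has nearly full entropy, so $x$ and $y$ differ on nearly half of the coordinates.

Symmetry controls only the average.
Suppose that every symbol carried a common hash bit of the message, with different values on $x$ and $y$.
Then the decoder that trusts the symbols with hash $0$ would recover $x$ in half of the experiments, and $y$ in the other half.
A list of size two would suffice. Contraction excludes this behavior.

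\subsection{From contraction to concentration}

Each correctly decoded bit has a certificate: the live positions read by the decoder, together with the message coordinate itself.
If the certificates overlap little, then their number can be estimated from a random sample $W$ of the coordinates, with error probability $e^{-\Omega(m)}$. Here $m$ measures how spread they are.

Now condition the experiment on the decoder's success, at a cost of $D$ in relative entropy.
Keep the symbols in $W$, and resample everything else from the unconditioned distribution.
The estimate stays the same, so the expected number of correct bits drops by at most an $O(\sqrt{D/m})$ fraction.
By contraction, the relative entropy drops to $D/4$.
Repeating this returns us to the unconditioned distribution, and the losses form a geometric series.
Hence beating the average by a constant requires $D=\Omega(m)$.

Adaptivity complicates this, because the queries need not stay spread after resampling.
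We use an estimator that discards overloaded certificates.
It has a sub-Gaussian upper tail on every input, and in expectation it never overcounts.
Spreadness is then needed only at the first step.

\subsection{Finding and hiding a kernel}

Sort the positions by \emph{degree}, the fraction of output bits that query them.
For a large constant $\lambda$, the thresholds $1/m_s$ with $m_s=m_0\lambda^s$ give $\Theta(\log k)$ scales.
A typical output bit makes only $O(\rho q+1)$ live queries, and the good boundary argument of \cite{GGS25} shows that each of them spoils at most one scale.
So at some scale $s$, the kernel $K$ of live positions of degree above $1/m_s$ has at most $m_s$ elements, and most certificates are spread outside $K$, with $m=\Omega(\lambda m_s)$.

It remains to pay for the kernel.
For an adaptive decoder, $K$ depends on $w$, and naming its positions costs about $\log n$ bits each.
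That would force $\lambda\approx\log n$, and lose a factor of $\log\log k$ in the theorem.
Instead, we declare the positions of $K$ dead and keep their contents.
The word $w$ is unchanged, so the degrees are unchanged, and the heavy positions can be recomputed at no cost.
This is an encoding argument in the style of Razborov's proof of the switching lemma \cite{Raz95}.
It costs a factor $e^{O(m_s)}$, which the bound $e^{-\Omega(\lambda m_s)}$ of Step 2 absorbs.

\subsection{Organization}

Section~\ref{sec:prelim} fixes notation and definitions.
Section~\ref{sec:contract} constructs contracting subcodes and proves the concentration lemma.
Section~\ref{sec:kernel} extracts the kernel, and Section~\ref{sec:lb} proves Theorem~\ref{thm:main} and its corollaries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Basic notations}

We write $\dist$ for relative Hamming distance and $\agr=1-\dist$.
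The logarithm $\log$ is binary, while entropy $H(\cdot)$ and relative entropy $\KL{\cdot}{\cdot}$ use natural logarithms.
We write $W\sim\Bin(U,p)$ for a subset of $U$ that contains each element independently with probability $p$.
All probability spaces are finite.

A \emph{depth-$q$ forest} $F=(F_1,\dots,F_k)$ consists of $k$ deterministic decision trees over $\Sigma^n$, each making at most $q$ queries and outputting a bit.
It computes $F(w)=(F_1(w),\dots,F_k(w))$.
We denote by $A_i(w)\subseteq[n]$ the set of positions that $F_i$ queries on $w$.

\subsection{Concentration inequalities}

We use the following form of the entropy method.

\begin{lemma}[{\cite[Theorem~6.7 and its proof]{BLM13}}]\label{lem:blm}
Let $Z$ be a function of independent random variables, and let $Z_j$ be the infimum of $Z$ over the $j$-th variable, with the others held fixed.
If $\sum_j(Z-Z_j)^2\le v$ always, then
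\begin{equation}\label{eq:mgf}
\ln\E e^{z(Z-\E Z)}\le z^2v/2\qquad\text{for all }z\ge0 .
\end{equation}
\end{lemma}

\begin{fact}\label{fact:transport}
If $Z$ satisfies \eqref{eq:mgf} under a distribution $\mu$, then $\E_{\mu'}Z-\E_\mu Z\le\sqrt{2v\KL{\mu'}{\mu}}$ for every distribution $\mu'$.
\end{fact}

Indeed, the variational formula for relative entropy gives $z(\E_{\mu'}Z-\E_\mu Z)\le\KL{\mu'}{\mu}+z^2v/2$, and we optimize over $z$.

\subsection{Approximate locally list-decodable codes}

\begin{definition}\label{def:alldc}
Let $|\Sigma|\ge2$, $q\ge1$, and $\theta\in(0,1]$.
A map $C\colon\bits^k\to\Sigma^n$ is a \emph{$(q,\theta,\delta,L)$-aLLDC} if there is a distribution over lists $(F^1,\dots,F^L)$ of depth-$q$ forests with the following property.
For all $x$ and $w$ with
\[
\agr(w,C(x))\ge\frac1{|\Sigma|}+\theta\Bigl(1-\frac1{|\Sigma|}\Bigr),
\]
with probability at least $1/2$ there is $a\in[L]$ such that $\dist(F^a(w),x)\le\delta$.
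\end{definition}

The usual variants of the definition reduce to this one.
A success probability $\sigma>0$ is raised to $1/2$ by concatenating $O(1/\sigma)$ independent lists.
If the list is generated using $b$ queries to $w$, we enumerate their answers, which multiplies $L$ by $|\Sigma|^b$.
If a decoder is randomized, with expected error $\delta_0<\delta$, then fixing its coins at random gives error at most $\delta$ with probability at least $1-\delta_0/\delta$.

\section{Contracting subcodes}\label{sec:contract}

A \emph{labelled space} over a finite set $U$ of coordinates is a finite set $\X$ in which each $u\in\X$ has a label $u[j]$ at each $j\in U$.
For $W\subseteq U$, let $u[W]=(u[j])_{j\in W}$.
For a distribution $P$ on $\X$, let $P_W$ be the distribution of $u[W]$.
In a product of labelled spaces over $U$, the label of $(a,b)$ at $j$ is $(a[j],b[j])$.

\begin{definition}[Contracting distribution]\label{def:contract}
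A distribution $\Omega$ on $\X$ is \emph{$p$-contracting} if every distribution $P$ on $\X$ satisfies
\[
\E_{W\sim\Bin(U,p)}\KL{P_W}{\Omega_W}\le\tfrac14\KL{P}{\Omega}.
\]
\end{definition}

\subsection{The contracting subcode lemma}

\begin{lemma}[The Contracting Subcode Lemma]\label{lem:subcode}
Suppose that the label at $j$ takes at most $a_j$ values.
For every $p\in(0,1)$ there is a $p$-contracting distribution $X$ on $\X$ with
\[
H(X)\ge\ln|\X|-4p\sum_{j\in U}\ln a_j .
\]
\end{lemma}

\begin{proof}
Let $X$ minimize the continuous function $\psi(P)=\E_WH(P_W)-\frac14H(P)$ over all distributions on $\X$.
Comparing $X$ with the uniform distribution gives
\[
-\tfrac14H(X)\le\psi(X)\le p\sum_j\ln a_j-\tfrac14\ln|\X|,
\]
which is the entropy bound.

To prove contraction, we may assume that $\supp(P)\subseteq\supp(X)$, since otherwise $\KL PX=\infty$.
For $u\in\supp(X)$, define
\[
\phi(u)=\E_W\ln\frac1{X_W(u[W])}-\frac14\ln\frac1{X(u)} .
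\]
Writing each entropy as a cross entropy minus a relative entropy, we get
\begin{equation}\label{eq:psi}
\psi(P)-\psi(X)=\bigl(\E_P\phi-\E_X\phi\bigr)+\tfrac14\KL PX-\E_W\KL{P_W}{X_W}.
\end{equation}
Apply this identity to $P^z=X+z(P-X)$, which is a distribution for all sufficiently small $z$ of either sign.
The relative entropies are $O(z^2)$, so
\[
0\le\psi(P^z)-\psi(X)=z\bigl(\E_P\phi-\E_X\phi\bigr)+O(z^2).
\]
Hence $\E_P\phi=\E_X\phi$.
Now \eqref{eq:psi} and $\psi(P)\ge\psi(X)$ give the required inequality.
\end{proof}

Our experiment has several independent components, all sampled at the same set $W$.

\begin{lemma}\label{lem:product}
A product of $p$-contracting distributions is $p$-contracting.
\end{lemma}

\begin{proof}
It suffices to treat $\Omega=\Omega^1\times\Omega^2$.
Let $(a,b)\sim P$, let $P^1$ be the distribution of $a$, and let $P^a$ be the distribution of $b$ given $a$.
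For a fixed $W$, the distribution of $b[W]$ given $a[W]$ is a mixture of the distributions $(P^a)_W$.
The chain rule and convexity therefore give
\[
\KL{P_W}{\Omega_W}\le\KL{P^1_W}{\Omega^1_W}+\E_a\KL{(P^a)_W}{\Omega^2_W}.
\]
Averaged over $W$, the right side is at most $\frac14\bigl(\KL{P^1}{\Omega^1}+\E_a\KL{P^a}{\Omega^2}\bigr)=\frac14\KL P\Omega$.
\end{proof}

\subsection{Concentration of spread tests}\label{sec:tests}

We first show that any quantity that can be estimated from a sample satisfies a transportation inequality.

\begin{lemma}\label{lem:chain}
Let $\Omega$ be $p$-contracting, and let $g(u,W)$ be a real function that depends only on $W$ and $u[W]$.
Suppose that for every fixed $u$, the variable $g(u,W)$ satisfies \eqref{eq:mgf} when $W\sim\Bin(U,p)$.
Then $\Psi(u)=\E_Wg(u,W)$ satisfies
\[
\E_P\Psi-\E_\Omega\Psi\le\sqrt{2v\KL P\Omega}\qquad\text{for every }P .
\]
\end{lemma}

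\begin{proof}
Assume that $D=\KL P\Omega$ is finite.
Draw $u\sim P$ and $W\sim\Bin(U,p)$ independently, and then draw $u'$ from $\Omega$ conditioned on $u'[W]=u[W]$.
Let $P'$ be the distribution of $u'$, and let $\mu_{u'}$ be the distribution of $W$ given $u'$.

The pair $(W,u')$ has density $P_W(u'[W])/\Omega_W(u'[W])$ with respect to $\Bin(U,p)\times\Omega$.
By the chain rule and contraction,
\[
\KL{P'}\Omega+\E_{u'}\KL{\mu_{u'}}{\Bin(U,p)}=\E_W\KL{P_W}{\Omega_W}\le D/4 .
\]
So both terms on the left are at most $D/4$.
We have $g(u,W)=g(u',W)$.
Applying Fact~\ref{fact:transport} for each $u'$, and then Jensen's inequality, gives
\[
\E_P\Psi=\E g(u',W)\le\E_{P'}\Psi+\tfrac12\sqrt{2vD}.
\]
Repeat the argument starting from $P'$, and so on.
The $r$-th distribution has relative entropy at most $4^{-r}D$ from $\Omega$, so the sequence converges to $\Omega$ by Pinsker's inequality.
The total loss is at most $\sum_{r\ge1}2^{-r}\sqrt{2vD}=\sqrt{2vD}$.
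\end{proof}

The quantity that we need to estimate is the number of correctly decoded bits.

\begin{definition}[Certified test]
A \emph{certified test} assigns to each $u\in\X$ a set $\Win(u)\subseteq[k]$, and to each $i\in\Win(u)$ a \emph{certificate} $S_i(u)\subseteq U$, with the following property.
If $i\in\Win(u)$ and $u'$ has the same labels as $u$ on $S_i(u)$, then $i\in\Win(u')$ and $S_i(u')=S_i(u)$.
\end{definition}

\begin{definition}[Overlap]
For $G\subseteq[k]$, the \emph{overlap} of a family $(S_i)_{i\in G}$ of subsets of $U$ is
\[
\frac1{k^2}\sum_{i,i'\in G}|S_i\cap S_{i'}|\cdot p^{-|S_i\cap S_{i'}|},
\]
where the sum includes the terms with $i=i'$.
\end{definition}

\begin{lemma}[The Concentration Lemma]\label{lem:conc}
Let $\Omega$ be $p$-contracting, and consider a certified test with $\E_\Omega|\Win(u)|\le\omega k$.
Let $\xi>0$ and $0<\Delta\le\xi^2/16$.
Let $\mathcal E$ be the set of $u$ for which there is $G\subseteq\Win(u)$ such that $|G|\ge(\omega+\xi)k$ and $(S_i(u))_{i\in G}$ has overlap at most $\Delta$.
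Then
\[
\Omega(\mathcal E)\le\exp\Bigl(-\frac{\xi^3}{32\Delta}\Bigr).
\]
\end{lemma}

\begin{proof}
Put $v=4\Delta/\xi$.

\paragraph{The estimator.}
Given $u$ and $W$, call $i$ \emph{sampled} if $i\in\Win(u)$ and $S_i(u)\subseteq W$.
Write $S_i=S_i(u)$.
Let $g(u,W)$ be the maximum of $\sum_ia_i$ over weights on the sampled indices that satisfy
\[
0\le a_i\le\frac{p^{-|S_i|}}k
\qquad\text{and}\qquad
\sum_{j\in U}\Bigl(\sum_{i:\,j\in S_i}a_i\Bigr)^2\le v .
\]
The sampled indices and their certificates are determined by $W$ and $u[W]$, and hence so is $g$.

\paragraph{The upper tail.}
For fixed $u$, the function $g$ is nondecreasing in $W$.
Take optimal weights for $W$ and a coordinate $j$, and set to zero the weights with $j\in S_i$.
The result is feasible for $W\setminus\{j\}$, so
\[
0\le g(u,W)-g(u,W\setminus\{j\})\le\sum_{i:\,j\in S_i}a_i .
\]
The squares of these differences sum to at most $v$.
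By Lemma~\ref{lem:blm}, $g$ satisfies the hypothesis of Lemma~\ref{lem:chain}.

\paragraph{The estimator does not overcount.}
Each $i\in\Win(u)$ is sampled with probability $p^{|S_i|}$.
Thus $\Psi(u)\le|\Win(u)|/k$ for every $u$, and $\E_\Omega\Psi\le\omega$.

\paragraph{The estimator is accurate on $\mathcal E$.}
Fix $u\in\mathcal E$ and a corresponding set $G$.
Give each sampled $i\in G$ the weight $a_i=p^{-|S_i|}/k$, and give weight zero to all other indices.
Define
\[
Y=\sum_{i\in G}a_i,\qquad
V=\sum_{j\in U}\Bigl(\sum_{i\in G:\,j\in S_i}a_i\Bigr)^2=\sum_{i,i'\in G}|S_i\cap S_{i'}|\,a_ia_{i'} .
\]
For $i,i'\in G$ we have $\E a_i=1/k$ and $\E a_ia_{i'}=p^{-|S_i\cap S_{i'}|}/k^2$.
Hence $\E Y=|G|/k\le1$, $\E V\le\Delta$, and $\mathrm{Var}(Y)\le\Delta$.
The weights are feasible whenever $V\le v$, so
\[
\Psi(u)\ge\E Y-\E\bigl[Y\cdot\mathbf 1_{V>v}\bigr]
\ge\E Y-\Pr[V>v]-\E|Y-\E Y|
\ge\frac{|G|}k-\frac\Delta v-\sqrt\Delta\ge\omega+\frac\xi2 .
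\]

\paragraph{Conclusion.}
Assume that $\Omega(\mathcal E)>0$, and apply Lemma~\ref{lem:chain} to $\Omega$ conditioned on $\mathcal E$.
This gives $\xi/2\le\sqrt{2v\ln(1/\Omega(\mathcal E))}$, that is, $\ln(1/\Omega(\mathcal E))\ge\xi^2/(8v)=\xi^3/(32\Delta)$.
\end{proof}

\section{Kernels of decision forests}\label{sec:kernel}

This section is deterministic. It adapts the good boundary argument of \cite[Section~5.1]{GGS25} to the queries that a forest makes on one word.

Let $U=[n]\sqcup\{1^*,\dots,k^*\}$, where $i^*$ stands for the $i$-th message coordinate.
Fix a depth-$q$ forest, a word $w$, and a set $\Lambda\subseteq[n]$ of \emph{live} positions.
The \emph{degree} of $j\in[n]$ is
\[
d(j)=\frac{|\{i: j\in A_i(w)\}|}k ,
\]
and we set $d(i^*)=1/k$.
Note that $\sum_{j\in[n]}d(j)\le q$, and that the degrees do not depend on $\Lambda$.
For integers $m_0\ge1$ and $\lambda\ge2$, define
\[
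m_s=m_0\lambda^s,\qquad
B_s(w)=\{j\in[n]:d(j)>1/m_s\},\qquad
\load(w,\Lambda)=\sum_{j\in\Lambda}\min\{d(j),1/m_0\}.
\]

\begin{lemma}[The Kernel Lemma]\label{lem:kernel}
Let $p,\rho\in(0,1)$ and $\tau=4\rho q+2$, and let $T\ge1$ be an integer.
Suppose that $p\lambda\ge2$, $m_T\le k$, and $\load(w,\Lambda)\le\tau$.
Then there are $s\in[T]$ and $I\subseteq[k]$ such that the kernel $K=B_s(w)\cap\Lambda$ satisfies the following.
\begin{enumerate}
\item $\displaystyle\frac{k-|I|}k+\frac{|K|}{m_s}+\frac{\rho|B_s(w)|}{m_s}\le\frac{4\tau}T$.
\item The sets $S_i=\bigl(A_i(w)\cap(\Lambda\setminus K)\bigr)\cup\{i^*\}$, for $i\in I$, have overlap at most $\displaystyle\frac4{p\lambda m_s}$.
\end{enumerate}
\end{lemma}

\begin{proof}
The \emph{tokens} of $i\in[k]$ are the elements of $(A_i(w)\cap\Lambda)\cup\{i^*\}$ of degree at most $1/m_0$.
The \emph{level} of a token $j$ is the integer $r\ge0$ with $1/m_{r+1}<d(j)\le1/m_r$.
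Call $s\in[T]$ \emph{bad} for $i$ if, for some $h\ge1$, at least $h$ tokens of $i$ have their level in $\{s,\dots,s+h-1\}$.
Let $I_s$ be the set of indices for which $s$ is not bad.

\paragraph{Few scales are bad.}
Fix $i$. Take the smallest bad $s$, together with an interval of levels that witnesses it.
Then take the smallest bad $s$ beyond that interval, and continue in this way.
The chosen intervals are disjoint and cover all bad scales, and each has at least as many tokens as its length.
So $i$ has at most as many bad scales as tokens.
The average number of tokens per index is at most $\load(w,\Lambda)+1$, and therefore
\begin{equation}\label{eq:bad}
\sum_{s=1}^T\frac{k-|I_s|}k\le\tau+1 .
\end{equation}

\paragraph{Most kernels are small.}
For each $j\in[n]$, summing a geometric series gives
\[
\sum_{s\in[T]:\,j\in B_s(w)}\frac1{m_s}\le2\min\{d(j),1/m_0\}.
\]
Summing this over $j\in\Lambda$, and separately over $j\in[n]$, we get
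\begin{equation}\label{eq:small}
\sum_{s=1}^T\frac{|B_s(w)\cap\Lambda|}{m_s}\le2\tau,
\qquad
\sum_{s=1}^T\frac{\rho|B_s(w)|}{m_s}\le2\rho q .
\end{equation}
The right sides in \eqref{eq:bad} and \eqref{eq:small} add up to at most $4\tau$.
So some $s\in[T]$ satisfies item 1 with $I=I_s$.

\paragraph{Bounding the overlap.}
Fix this $s$ and an index $i\in I$.
Since $m_s\le k$, the set $S_i$ consists exactly of the tokens of $i$ of level at least $s$.
List them as $j_1,j_2,\dots$ in order of nonincreasing degree.
As $s$ is not bad for $i$, the token $j_h$ has level at least $s+h$, and so $d(j_h)\le\lambda^{-h}/m_s$.

If $S_{i'}$ meets $S_i$, let $h$ be the largest index with $j_h\in S_{i'}$.
Then $|S_i\cap S_{i'}|\le h$, and each value of $h$ arises for at most $k\,d(j_h)$ indices $i'$.
Hence
\[
\frac1k\sum_{i'\in I}|S_i\cap S_{i'}|\,p^{-|S_i\cap S_{i'}|}
\le\frac1{m_s}\sum_{h\ge1}h(p\lambda)^{-h}\le\frac4{p\lambda m_s},
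\]
where the last step uses $p\lambda\ge2$.
Summing over $i\in I$ and dividing by $k$ proves item 2.
\end{proof}

\section{aLLDC lower bounds}\label{sec:lb}

We now construct a distribution over received words on which every shallow forest fails.
To cover both cases of Theorem~\ref{thm:main}, we mix $t$ codewords instead of two.
Let $\beta_t$ be the expected absolute value of the average of $t$ independent uniform signs.
Then $\beta_2=1/2$, and $\beta_t\le1/\sqrt t$ in general.

\begin{theorem}\label{thm:hard}
Let $C\colon\bits^k\to\Sigma^n$ be any map, of rate $R$.
Let $\eta\in(0,1/4]$ and $\rho\in(0,1-\eta]$, let $t\ge2$ be an integer, and set
\[
p=\frac{\eta^2}{32(1+1/R)},\qquad
\lambda=\Bigl\lceil\frac{1024\ln(e^2|\Sigma|/\eta)}{\eta^3p}\Bigr\rceil .
\]
There is a distribution over pairs $(x,w)\in\bits^k\times\Sigma^n$ with the following properties.
\begin{enumerate}
\item $\E\agr(w,C(x))\ge\frac1{|\Sigma|}+\frac\rho t\bigl(1-\frac1{|\Sigma|}\bigr)$.
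\item For all positive integers $q,m_0,T$ with $T\ge(64\rho q+32)/\eta$ and $m_0\lambda^T\le k$, every depth-$q$ forest $F$ satisfies
\[
\Pr\Bigl[\agr(F(w),x)\ge\frac{1+\beta_t}2+\eta\Bigr]\le2e^{-m_0}.
\]
\end{enumerate}
\end{theorem}

Section~\ref{sec:dist} defines the distribution and proves item 1.
Section~\ref{sec:spread} treats forests whose live queries are spread.
Section~\ref{sec:general} reduces the general case to that one, and then derives the results stated in the introduction.

\subsection{The hard distribution}\label{sec:dist}

Make $\bits^k$ a labelled space over $U=[n]\sqcup\{1^*,\dots,k^*\}$ by setting $x[j]=C(x)_j$ and $x[i^*]=x_i$.
Lemma~\ref{lem:subcode} gives a $p$-contracting distribution $X$ with
\begin{equation}\label{eq:entropy}
k\ln2-H(X)\le4p\,(n\ln|\Sigma|+k\ln2)\le4pk(1+1/R)=\eta^2k/8 .
\end{equation}

\paragraph{Messages and selectors.}
Let $\Omega$ be the distribution of $u=(x^1,\dots,x^t,\pi)$, where $x^1,\dots,x^t\sim X$ and the uniform vector $\pi\in[t]^n$ are all independent.
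Its labels are
\[
u[j]=\bigl(C(x^1)_j,\dots,C(x^t)_j,\pi_j\bigr),\qquad u[i^*]=(x^1_i,\dots,x^t_i).
\]
Each selector $\pi_j$ is visible at the single coordinate $j$, so its distribution is $p$-contracting because $p\le1/4$.
By Lemma~\ref{lem:product}, $\Omega$ is $p$-contracting.

\paragraph{Noise.}
Independently of $u$, draw $\nu\in(\Sigma\cup\{\star\})^n$ with independent coordinates.
Each coordinate equals $\star$ with probability $\rho$, and is uniform in $\Sigma$ otherwise.
The live set is $\Lambda(\nu)=\{j:\nu_j=\star\}$, and the received word $w=w(\nu,u)$ is
\[
w_j=\begin{cases}C(x^{\pi_j})_j&\text{if }\nu_j=\star,\\ \nu_j&\text{otherwise.}\end{cases}
\]
The hard distribution is that of $(x^1,w)$.

\paragraph{Agreement.}
Two independent samples from any distribution on $\Sigma$ coincide with probability at least $1/|\Sigma|$.
Therefore
\[
\Pr[w_j=C(x^1)_j]\ge\frac{1-\rho}{|\Sigma|}+\frac\rho t+\rho\Bigl(1-\frac1t\Bigr)\frac1{|\Sigma|}
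=\frac1{|\Sigma|}+\frac\rho t\Bigl(1-\frac1{|\Sigma|}\Bigr),
\]
which proves item 1 of Theorem~\ref{thm:hard}.

\subsection{Lower bound for spread forests}\label{sec:spread}

Fix $q,m_0,T$ and $F$ as in item 2, and let $m_s=m_0\lambda^s$.
For each fixed $\nu$, define
\[
\Win_\nu(u)=\{i:F_i(w(\nu,u))=x^1_i\},\qquad
S_{\nu,i}(u)=\bigl(A_i(w(\nu,u))\cap\Lambda(\nu)\bigr)\cup\{i^*\}.
\]
This is a certified test.
Indeed, if $u'$ has the same labels as $u$ on $S_{\nu,i}(u)$, then $F_i$ receives the same answers on both words and follows the same path, and $x_i^1$ is the same as well.
Put
\[
\omega=\frac{1+\beta_t}2+\frac\eta4 .
\]

\begin{claim}\label{claim:symmetry}
For every $\nu$, we have $\E_{u\sim\Omega}|\Win_\nu(u)|\le\omega k$.
\end{claim}

\begin{proof}
Permuting the $t$ messages, and renaming the values of the selectors accordingly, preserves both $\Omega$ and $w$.
So $\Pr[F_i(w)=x^a_i]$ does not depend on $a$.
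Averaging over $a$ gives
\[
\Pr[F_i(w)=x^1_i]=\E\frac{|\{a:x^a_i=F_i(w)\}|}t\le\frac12+\frac12\E\Bigl|\frac1t\sum_{a=1}^t(-1)^{x^a_i}\Bigr| .
\]
Let $b_i=\E_{x\sim X}(-1)^{x_i}$.
The $t$ signs are independent, and each can be coupled with a uniform sign so that the two differ with probability $|b_i|/2$.
Hence the last expectation is at most $\beta_t+|b_i|$.

By Pinsker's inequality, subadditivity of entropy, and \eqref{eq:entropy},
\[
\sum_i\frac{b_i^2}2\le\sum_i\bigl(\ln2-H(x_i)\bigr)\le k\ln2-H(X)\le\frac{\eta^2k}8 .
\]
So the average of $|b_i|$ is at most $\eta/2$, and the claim follows.
\end{proof}

For $s\in[T]$, let $\mathcal E_{\nu,s}$ be the set of $u$ for which there is $G\subseteq\Win_\nu(u)$ such that $|G|\ge(\omega+\eta/2)k$ and $(S_{\nu,i}(u))_{i\in G}$ has overlap at most $4/(p\lambda m_s)$.

\begin{lemma}\label{lem:spread}
For every $\nu$ and $s$, we have $\displaystyle\Omega(\mathcal E_{\nu,s})\le\Bigl(\frac\eta{e^2|\Sigma|}\Bigr)^{m_s}$.
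\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:conc} with $\xi=\eta/2$ and $\Delta=4/(p\lambda m_s)$.
Its hypotheses hold by Claim~\ref{claim:symmetry}, and because $\Delta\le\eta^3/256\le\xi^2/16$.
The resulting bound is $\exp(-\eta^3p\lambda m_s/1024)$, which is at most the stated one by the choice of $\lambda$.
\end{proof}

\subsection{Lower bound for arbitrary forests}\label{sec:general}

We begin by showing that the forest cannot steer its queries towards live positions.
Let $\tau=4\rho q+2$.

\begin{claim}\label{claim:load}
$\Pr[\load(w,\Lambda(\nu))>\tau]\le e^{-m_0}$.
\end{claim}

\begin{proof}
Choose $m_0$ independent uniform indices in $[k]$, and run the corresponding trees on $w$ one after another.
Let $Z$ be the number of distinct live positions that they query.
At most $m_0q$ distinct positions are queried.
Given $u$, the indices, and the values of $\nu$ at the positions queried so far, each new position is live with probability $\rho$.
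Hence
\[
\E e^Z\le\bigl(1+(e-1)\rho\bigr)^{m_0q}\le e^{2\rho qm_0}.
\]
On the other hand, since $1-(1-d)^{m_0}\ge\frac12\min\{m_0d,1\}$ for $d\in[0,1]$,
\[
\E[Z\mid\nu,u]=\sum_{j\in\Lambda(\nu)}\bigl(1-(1-d(j))^{m_0}\bigr)\ge\frac{m_0}2\,\load(w,\Lambda(\nu)).
\]
By Jensen's and Markov's inequalities, the load exceeds $\tau$ with probability at most $e^{2\rho qm_0-\tau m_0/2}=e^{-m_0}$.
\end{proof}

\begin{proof}[Proof of item 2 of Theorem~\ref{thm:hard}]
Let $\mathcal B$ be the set of pairs $(\nu,u)$ for which
\[
\agr(F(w),x^1)\ge\frac{1+\beta_t}2+\eta\qquad\text{and}\qquad\load(w,\Lambda(\nu))\le\tau .
\]
By Claim~\ref{claim:load}, it suffices to prove that $\Pr[\mathcal B]\le e^{-m_0}$.

For each pair in $\mathcal B$, fix $s$, $I$ and $K$ as given by Lemma~\ref{lem:kernel}.
Let $\mathcal B_s$ be the set of pairs that receive the scale $s$.
The assumption on $T$ says that $4\tau/T\le\eta/4$.
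So each pair in $\mathcal B_s$ satisfies
\begin{equation}\label{eq:three}
|I|\ge(1-\eta/4)k,\qquad|K|\le m_s,\qquad\rho|B_s(w)|\le m_s .
\end{equation}

\paragraph{Hiding the kernel.}
Map $(\nu,u)\in\mathcal B_s$ to $(\nu',u)$, where $\nu'_j=w_j$ for $j\in K$ and $\nu'_j=\nu_j$ for all other $j$.
Then $w(\nu',u)=w(\nu,u)=w$ and $\Lambda(\nu')=\Lambda(\nu)\setminus K$.
It follows that $\Win_{\nu'}(u)=\Win_\nu(u)$, and that the certificates $S_{\nu',i}(u)$ are the sets $S_i$ of Lemma~\ref{lem:kernel}.

The set $G=I\cap\Win_\nu(u)$ has size at least $\bigl(\frac{1+\beta_t}2+\frac{3\eta}4\bigr)k=(\omega+\eta/2)k$.
Its certificates have overlap at most $4/(p\lambda m_s)$, because $G\subseteq I$.
Thus $u\in\mathcal E_{\nu',s}$.

\paragraph{The cost of hiding.}
The vectors $\nu$ and $\nu'$ differ only on $K$.
Using $1-\rho\ge\eta$ and \eqref{eq:three},
\[
\Pr[\nu]=\Pr[\nu']\Bigl(\frac{\rho|\Sigma|}{1-\rho}\Bigr)^{|K|}\le\Pr[\nu']\cdot\rho^{|K|}\Bigl(\frac{|\Sigma|}\eta\Bigr)^{m_s}.
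\]
Now fix a pair $(\nu',u)$ in the image of $\mathcal B_s$.
It determines $w$, and hence $B_s(w)$.
A preimage is determined by its kernel $K\subseteq B_s(w)$, since $\nu$ is obtained from $\nu'$ by writing $\star$ on $K$.
Moreover, by \eqref{eq:three},
\[
\sum_{K\subseteq B_s(w)}\rho^{|K|}=(1+\rho)^{|B_s(w)|}\le e^{m_s}.
\]
So the preimages of $(\nu',u)$ have total probability at most $(e|\Sigma|/\eta)^{m_s}\Pr[\nu']\,\Omega(u)$.

\paragraph{Summing up.}
Summing over the image and applying Lemma~\ref{lem:spread}, we obtain
\[
\Pr[\mathcal B_s]\le\Bigl(\frac{e|\Sigma|}\eta\Bigr)^{m_s}\sum_{\nu'}\Pr[\nu']\,\Omega(\mathcal E_{\nu',s})\le e^{-m_s}.
\]
Finally, $m_s\ge(s+1)m_0$, so $\Pr[\mathcal B]\le\sum_{s\ge1}e^{-(s+1)m_0}\le e^{-m_0}$.
\end{proof}

The main theorem now follows from a union bound over the list.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
In case (a), let $t=2$ and $\eta_0=\eta$.
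In case (b), let $t=\lceil1/\eta^2\rceil$ and $\eta_0=\eta/2$.
In both cases,
\[
\theta\le\frac{(1-\eta_0)^2}t\qquad\text{and}\qquad1-\delta\ge\frac{1+\beta_t}2+\eta_0 .
\]
Apply Theorem~\ref{thm:hard} with $\eta_0$ in place of $\eta$, and with $\rho=t\theta/(1-\eta_0)\le1-\eta_0$.

By item 1, the expected agreement of $w$ with $C(x)$ exceeds the threshold in Definition~\ref{def:alldc} by at least $(\rho/t-\theta)/2\ge\theta\eta_0/2$.
Since agreement is at most $1$, the threshold is met with probability at least $\theta\eta_0/2$.
Draw the list of forests independently of $(x,w)$.
Then with probability at least $\theta\eta_0/4$, some forest in the list outputs a string that is $\delta$-close to $x$.

Let
\[
m_0=\Bigl\lceil\ln\frac{16L}{\theta\eta_0}\Bigr\rceil,\qquad T=\Bigl\lceil\frac{64\rho q+32}{\eta_0}\Bigr\rceil .
\]
If $m_0\lambda^T\le k$, then item 2 bounds the same probability by $2Le^{-m_0}\le\theta\eta_0/8$, a contradiction.
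Hence $k<m_0\lambda^T$.
With implied constants that depend only on $\eta$, we have
\[
m_0=O(\log(2L/\theta)),\qquad T=O(\theta q+1),\qquad\log\lambda=O\bigl(\log((2+1/R)\log|\Sigma|)\bigr).
\]
Taking logarithms in $k<m_0\lambda^T$ gives the theorem.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:binary} and~\ref{cor:amp}]
Under the hypotheses of Corollary~\ref{cor:binary}, case (a) of Theorem~\ref{thm:main} gives $q\log(2+n/k)=\Omega(\log k)$.
This implies both assertions.

For Corollary~\ref{cor:amp}, the map from the truth table of $f$ to that of $f'$ is a binary $(q,2\varepsilon,\delta,L)$-aLLDC.
It has $k=2^\ell$ and $R=2^{-d}$, and its list contains one forest for each advice string, so $\log L=O(2^{\ell/2})$.
Case (a) applies with $\eta=1/20$.
The numerator in Theorem~\ref{thm:main} is at least $\ell/2-O(1)$, and the denominator is at most $d+2$.
\end{proof}

For completeness, we recall the construction \cite{ABNNR92,GK08} which shows that the threshold in case (a) cannot be improved for binary codes.

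\begin{remark}\label{rem:sharp}
Fix $\eta,\delta>0$.
Take a regular bipartite graph of constant degree $r$, with $k$ vertices on each side and normalized second singular value at most $\eta\sqrt\delta$.
Place the message bits on the left, and let each right vertex store the Hadamard encoding of the $r$ bits at its neighbors.
The length is $2^rk$.

Suppose that the error rate is at most $1/4-\eta$.
By Chebyshev's inequality, for all but a $\delta$ fraction of the indices $i$, the blocks adjacent to $i$ have average error rate below $1/4$.
For such an $i$, the two-query Hadamard decoder, run on a random adjacent block, returns $x_i$ with probability greater than $1/2$.
The majority over all its random choices therefore equals $x_i$.
This decoder makes at most $r2^r$ queries, and its list has size one.
\end{remark}

\end{document}
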